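\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\ff}{\mathbf f}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\tR}{\widetilde R}
\DeclareMathOperator{\Pyr}{Pyr}

\begin{document}
\title[The shortest formula for Kazhdan-Lusztig polynomials]{Paths in the Bruhat graph and the shortest formula for Kazhdan-Lusztig polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
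We express the Kazhdan-Lusztig polynomial of any Bruhat interval of length $\ell$, in any Coxeter group, as an explicit linear combination of $2^{\lceil \ell/2\rceil}-1$ numbers of Bruhat paths with prescribed descents. This is exponentially fewer than in the formula of Brenti and Caselli. We prove that no formula of this kind is shorter and that ours is the only one of its size. We also find all linear relations among these numbers on lower intervals of a given length, and deduce that for lower intervals the minimum is $2^{\lfloor \ell/2\rfloor}-1$.
\end{abstract}
\maketitle

\section{Introduction}

Kazhdan and Lusztig \cite{KL} attached a polynomial $P_{u,v}(q)$ to each pair of elements of a Coxeter group. These polynomials compute multiplicities in representation theory and the local intersection cohomology of Schubert varieties (see \cite{BjBr,KL2}). Their definition is recursive, and few closed formulas hold in every Coxeter group. Brenti \cite{Br} wrote $P_{u,v}$ as a linear combination of the numbers of paths from $u$ to $v$ in the Bruhat graph with a given word of ascents and descents. Billera and Brenti \cite{BB} encoded these numbers in the complete $cd$-index and expressed $P_{u,v}$ through its coefficients, which are signed sums of path counts.

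Brenti and Caselli \cite[Theorem 5.1]{BC} returned to the path counts and showed that the \emph{sparse} words suffice. For an interval of length $\ell$ there are roughly $1.618^\ell$ such words, of which roughly $1.554^\ell$ contribute (Remark \ref{compare}). They also proved that the sparse counts satisfy no linear relation valid in all lengths, so that in this sense their formula cannot be simplified. The recent proofs of the combinatorial invariance of $P_{u,v}$ \cite{OA} and of the nonnegativity of the complete $cd$-index \cite{GGLL} do not address how many path counts are needed.

Here we find this number exactly. The independence of the sparse counts leaves room for a shorter formula built on other words, and we give one with $2^{\lceil \ell/2\rceil}-1$ summands, roughly $1.414^\ell$. As in \cite{BC}, each summand is a number of Bruhat paths times a polynomial that counts lattice paths. In our formula this polynomial is also an explicit product. We prove that no linear formula in the path counts, valid for all intervals of one length $\ell$, has fewer summands, and that no other has as few. For lower intervals $[e,v]$, Brenti and Caselli ruled out relations among sparse counts of paths of equal length. We find all the linear relations: they say precisely that the inverse Kazhdan-Lusztig polynomial $Q_{e,v}$ is constant. From this we deduce that the shortest formula for lower intervals has exactly $2^{\lfloor \ell/2\rfloor}-1$ summands.

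Section 2 fixes notation and recalls known results. In \S3 we study the linear maps that send the complete $cd$-index to $P_{u,v}$ and $Q_{u,v}$. In \S4 we prove the formula (Theorem \ref{main}). In \S5 we determine the linear relations for lower intervals (Theorem \ref{lowerspan}). In \S6 we prove the optimality statements (Theorems \ref{optimal} and \ref{optimallower}).

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, which is empty for $n\le0$, and $C_k=\frac1{k+1}\binom{2k}{k}$. The coefficient of $q^i$ in $F$ is $[q^i]F$. Lattice paths $\Gamma$ start at height $\Gamma(0)=0$ and have steps $\pm1$. The number of down steps is $d_-(\Gamma)$.

Our reference for Coxeter systems $(W,S)$ is \cite{BjBr}. We put $\ell(u,v)=\ell(v)-\ell(u)$. A system is \emph{universal} if every product of two distinct generators has infinite order. Its elements are then the words in $S$ with no two equal adjacent letters, and Bruhat order is the subword order. A generator is \emph{new} for $v$ if it does not occur in $v$. We may always adjoin one without changing the polynomials below.

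The $R$-polynomials are $R_{u,v}=q^{\ell(u,v)/2}\tR_{u,v}(q^{1/2}-q^{-1/2})$, where $\tR_{u,u}=1$, $\tR_{u,v}=0$ unless $u\le v$, and
\begin{equation}\label{Rrec}
\tR_{xs,ws}=\tR_{x,w},\qquad \tR_{x,ws}(z)=\tR_{xs,w}(z)+z\tR_{x,w}(z)
\end{equation}
whenever $s\in S$, $x<xs$ and $w<ws$. The same holds with $s$ on the left. The Kazhdan-Lusztig polynomials $P_{u,v}$ and the inverse ones $Q_{u,v}$ equal $1$ for $u=v$. For $u<v$ they are the unique polynomials of degree less than $\ell(u,v)/2$ with
\begin{equation}\label{KLdef}
q^{\ell(u,v)}P_{u,v}(1/q)=\sum_{u\le x\le v}R_{u,x}P_{x,v},\qquad
q^{\ell(u,v)}Q_{u,v}(1/q)=\sum_{u\le x\le v}Q_{u,x}R_{x,v}.
\end{equation}
We use two standard facts: $P_{u,v}=P_{us,v}$ if $vs<v$, and $Q_{u,v}=1$ for all $u\le v$ in a dihedral group.

Let $\ba,\bb$ be noncommuting variables of degree $1$ and $h$ a central variable of degree $2$. Put
\[
\bc=\ba+\bb,\qquad \bd=\ba\bb+\bb\ba,\qquad \be=\ba-\bb,\qquad \ff=\ba\ba+\bb\bb=\bc^2-\bd .
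\]
Let $\cU_m$ be the part of degree $m$ of $\Q[h]\langle\bc,\bd\rangle$, and let $X^*$ be obtained from $X$ by reversing all words.

Fix a reflection ordering $\prec$. A path $\Delta=(x_0,\dots,x_n)$ in the Bruhat graph has length $l(\Delta)=n$ and labels $t_i=x_ix_{i-1}^{-1}$. Its word $m(\Delta)$ has $n-1$ letters, the $i$-th being $\ba$ if $t_i\prec t_{i+1}$ and $\bb$ otherwise. For $u<v$ the homogenized \emph{complete $cd$-index} is
\[
\Psi_{u,v}=\sum_\Delta h^{(\ell(u,v)-l(\Delta))/2}\,m(\Delta),
\]
summed over all paths from $u$ to $v$. We set $\Psi_{u,v}=0$ unless $u<v$. Part (i) below is due to Dyer \cite{Dy}, and part (ii) to Billera and Brenti \cite[\S2]{BB}.

\begin{thm}\label{known}
Let $u<v$.
\begin{enumerate}
\item[(i)] $[z^n]\tR_{u,v}$ is the number of paths from $u$ to $v$ with word $\ba^{n-1}$.
\item[(ii)] $\Psi_{u,v}$ is independent of $\prec$ and lies in $\cU_{\ell(u,v)-1}$.
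\end{enumerate}
\end{thm}

Let $\delta(X)=\sum X_{(1)}\otimes X_{(2)}$ be the $\Q[h]$-linear map that deletes one letter of an $\ba\bb$-word in all possible ways and cuts the word there. Cutting paths at an interior vertex gives
\begin{equation}\label{coprod}
\delta(\Psi_{u,v})=\sum_{u<x<v}\Psi_{u,x}\otimes\Psi_{x,v}.
\end{equation}
Put $\kappa_{u,v}=\sum_{n\ge1}([z^n]\tR_{u,v})h^{(\ell(u,v)-n)/2}\be^{n-1}$. Substituting $\ba=\be+\bb$ in $m(\Delta)$ and cutting $\Delta$ at each $\bb$ gives the matrix identity
\begin{equation}\label{chain}
\Psi=\kappa+\kappa\bb\kappa+\kappa\bb\kappa\bb\kappa+\cdots .
\end{equation}

The pyramid operator of Ehrenborg and Readdy \cite{ER} is $\Pyr X=\bc X+G(X)$, where $G$ is the $\Q[h]$-linear derivation with $G(\ba)=\ba\bb$ and $G(\bb)=\bb\ba$. Thus $G(\bc)=\bd$ and $G(\bd)=\bd\bc$. The derivation $X\mapsto X\bb-\bb X+\sum X_{(1)}\bb\ba X_{(2)}$ agrees with $G$ on $\ba$ and $\bb$, so
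\begin{equation}\label{pyr}
\Pyr X=\ba X+X\bb+\sum X_{(1)}\,\bb\ba\,X_{(2)}.
\end{equation}

Now fix $\ell\ge1$. A \emph{type} is a pair $(n,D)$ with $1\le n\le\ell$, $n\equiv\ell\pmod 2$ and $D\subseteq[n-2]$. A word $E_1\cdots E_{n-1}$ in $\ba,\bb$ has type $(n,D)$ if $D=\{i:E_i\ne E_{i+1}\}$. Words of the same type differ at most by exchanging $\ba$ and $\bb$. For $X\in\cU_{\ell-1}$ the coefficient of $h^{(\ell-n)/2}E$ in $X$ therefore depends only on the type of $E$, and we call it $\beta_{n,D}(X)$. So, for $\ell(u,v)=\ell$,
\[
b(u,v)_{n,D}=\beta_{n,D}(\Psi_{u,v})
\]
counts the paths from $u$ to $v$ whose word is one chosen word of type $(n,D)$. These are the numbers $b(u,v)_E$ of \cite{BC}, with complementary words identified.

Let $I,J\subseteq[n-2]$ be disjoint, with no two consecutive integers in $I\cup J$. Form a product of degree $n-1$ by filling the positions $i,i+1$ with $\bd$ for $i\in I$ and with $\ff$ for $i\in J$, and filling every other position with $\bc$. Let $X_n(I,J)$ be this product times $h^{(\ell-n)/2}$. The $X_n(I,\emptyset)$ are the monomials of $\cU_{\ell-1}$, and
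\begin{equation}\label{test}
\beta_{n',D}(X_n(I,J))=\begin{cases}1&\text{if $n'=n$, $I\subseteq D$ and $J\cap D=\emptyset$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\section{Two linear maps}

This section recasts \cite[Theorem 4.1]{BB} in terms of operators. For the toric $g$-polynomial the corresponding result is due to Bayer and Ehrenborg \cite{BE}; see also \cite{He}. We include proofs in the form we need.

Let $y=q^{-1/2}$ and define linear operators on $y\Q[y]$ by
\[
\mathsf Cy=y^2,\quad \mathsf Dy=y,\qquad \mathsf Cy^j=y^{j+1}-y^{j-1},\quad \mathsf Dy^j=0\quad(j\ge2).
\]
For $X\in\cU_m$, substitute $\mathsf C,\mathsf D,1$ for $\bc,\bd,h$, apply the resulting operator to $y$, and call the result $p(X)$. Set
\[
\cP(X)=q^{(m+1)/2}p(X),\qquad \cQ(X)=\cP(X^*),\qquad \mu(X)=[y]p(X).
\]
Then $\cP(X)$ and $\cQ(X)$ are polynomials in $q$ of degree at most $m/2$. We have $\mu(X)=[q^{m/2}]\cP(X)$, which is $0$ for odd $m$.

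\begin{prop}\label{PQ}
If $u<v$, then $\cP(\Psi_{u,v})=P_{u,v}$ and $\cQ(\Psi_{u,v})=Q_{u,v}$.
\end{prop}

\begin{proof}
Let $z=y^{-1}-y$, and let a bar denote $y\mapsto y^{-1}$. Let $\rho(X)$ be $z$ times the value of $X$ at $\bc=z$, $\bd=0$, $h=1$. Then $\rho(\Psi_{u,v})=\tR_{u,v}(z)$ by Theorem \ref{known}(i). We claim that
\[
F(X):=\rho(X)+\sum\rho(X_{(1)})\,p(X_{(2)})=\overline{p(X)}-p(X).
\]
This holds for $X=1$. We have $p(\bc X)=\mu(X)-zp(X)$ and $p(\bd X)=\mu(X)y$. Also $\delta(\bc)=2(1\otimes1)$ and $\delta(\bd)=\bc\otimes1+1\otimes\bc$. So the claim for $X$ gives
\begin{align*}
F(\bc X)&=zF(X)+2zp(X)=z\big(\overline{p(X)}+p(X)\big)=\overline{p(\bc X)}-p(\bc X),\\
F(\bd X)&=z^2p(X)+zp(\bc X)=z\mu(X)=\overline{p(\bd X)}-p(\bd X),
\end{align*}
and the claim follows by induction. By \eqref{coprod}, the claim for $X=\Psi_{u,v}$ says that the polynomials $\cP(\Psi_{u,v})$ satisfy the first equation in \eqref{KLdef}. Since $\rho(X^*)=\rho(X)$, the claim for $X=\Psi_{u,v}^*$ gives the second equation for $\cQ$.
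\end{proof}

\begin{lem}\label{rules}
Let $X\in\cU_m$ and $Z\in\cU_r$.
\begin{enumerate}
\item[(i)] $\cP(hX)=q\cP(X)$, $\cQ(hX)=q\cQ(X)$, and
\[
\cP(Z\bd X)=\mu(X)q^{m/2+1}\cP(Z),\qquad \cQ(Z\bd X)=\mu(Z)q^{r/2+1}\cQ(X).
\]
Moreover $\mu(X^*)=\mu(X)$.
\item[(ii)] The constant terms of $\cP(X)$ and $\cQ(X)$ equal the coefficient of $\bc^m$ in $X$. The map $\cQ$ sends $\cU_m$ onto the polynomials of degree at most $m/2$.
\item[(iii)] $\cQ(\Pyr X)=\cQ(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $p(Z\bd X)=\mu(X)p(Z)$, so $\mu(\bc^{k_0}\bd\cdots\bd\bc^{k_j})=\prod_i\mu(\bc^{k_i})$. This gives (i). Since $\cP(\bc^m)$ has constant term $1$, (i) gives the first part of (ii). The second part follows by considering $h^i\bc^{m-2i}$.

For (iii) put $\pi(X)=(\Pyr X^*)^*$. Then $\pi(1)=\bc$, $\pi(\bc X)=\bc\pi(X)+\bd X$ and $\pi(\bd X)=\bd\pi(X)+\bc\bd X$. Multiplication by $y$ is an operator $\mathsf S$ with $\mathsf{SC}=\mathsf{CS}+\mathsf D$ and $\mathsf{SD}=\mathsf{DS}+\mathsf{CD}$. By induction $p(\pi(X))=y\,p(X)$, which is (iii).
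\end{proof}

For $r\ge1$ let $\Lambda_r$ be the sum of $(-q)^{d_-(\Gamma)}$ over the nonnegative lattice paths $\Gamma$ of length $r$ with $\Gamma(r)>0$. By the ballot theorem,
\[
\Lambda_r(q)=\sum_{0\le i<r/2}\left(\binom ri-\binom r{i-1}\right)(-q)^i .
\]

\begin{lem}\label{fvalues}
For $k\ge0$ we have $\cP(\ff^k)=\Lambda_{2k+1}$, $\cP(\bc\ff^k)=\Lambda_{2k+2}$ and $\mu(\ff^k)=(-1)^kC_{k+1}$.
\end{lem}

\begin{proof}
By the definition of $\mathsf C$, the polynomial $\cP(\bc^m)$ is the sum of $(-q)^{d_-(\Gamma)}$ over all nonnegative paths of length $m$. On odd powers of $y$ we have $\mathsf S(\mathsf C^2-\mathsf D)=\mathsf C^2\mathsf S$. Hence $y\,p(\ff^k)=p(\bc^{2k+1})$ and $\cP(\ff^k)=\cP(\bc^{2k+1})=\Lambda_{2k+1}$. The coefficient of $q^k$ in this polynomial is $(-1)^kC_{k+1}$. Finally, $\cP(\bc\ff^k)$ is $(1-q)\Lambda_{2k+1}$ with the term in $q^{k+1}$ removed. This appends a step to each path and discards the paths ending at height $0$, so it gives $\Lambda_{2k+2}$.
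\end{proof}

\section{Kazhdan-Lusztig polynomials}

We now come to the formula. Let $V_n$ be the set of positive integers among $n-2,n-4,\dots$. For $I\subseteq V_n$ write $I\cup\{n\}=\{i_0<i_1<\dots<i_k\}$ and $a_j=(i_j-i_{j-1})/2$. Define
\[
\Theta_{n,I}(q)=\Lambda_{i_0}(q)\prod_{j=1}^k(-1)^{a_j-1}C_{a_j}\,q^{a_j}.
\]
Equivalently,
\begin{equation}\label{lattice}
\Theta_{n,I}(q)=(-1)^{|I|}\sum_\Gamma(-q)^{d_-(\Gamma)},
\end{equation}
summed over the nonnegative lattice paths of length $n$ with $\Gamma(n)>0$ and $\Gamma(n-i)=0$ for all $i\in I$. Indeed, such a path consists of Dyck paths of lengths $2a_k,\dots,2a_1$, followed by a path counted by $\Lambda_{i_0}$.

\begin{thm}\label{main}
Let $(W,S)$ be any Coxeter system, let $u<v$ in $W$, and let $\ell=\ell(u,v)$. Then
\[
P_{u,v}(q)=\sum_{\substack{1\le n\le \ell\\ n\equiv\ell\ (\mathrm{mod}\ 2)}}\ \sum_{I\subseteq V_n}b(u,v)_{n,I}\;q^{(\ell-n)/2}\,\Theta_{n,I}(q).
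\]
The sum has $2^{\lceil\ell/2\rceil}-1$ terms.
\end{thm}

\begin{proof}
The sets $I\cup\{n\}$ are the nonempty subsets of $V_{\ell+2}$, which gives the count. Put
\[
\omega_{n,I}=q^{(\ell-n)/2}\Theta_{n,I},\qquad X_{n,I}=X_n(I,V_n\setminus I).
\]
By Proposition \ref{PQ} it suffices to show that $\cP=\sum\omega_{n,I}\beta_{n,I}$ on $\cU_{\ell-1}$.

If $I\not\subseteq V_n$, then some $\bd$ in $X_n(I,J)$ is followed by a factor of odd degree. By Lemma \ref{rules}(i),
\begin{equation}\label{vanish}
\cP(X_n(I,J))=0\qquad\text{if }I\not\subseteq V_n .
\end{equation}
By \eqref{test}, $\sum\omega_{n,I}\beta_{n,I}$ vanishes on these polynomials too.

Since $\ff=\bc^2-\bd$, the remaining monomials $X_n(I,\emptyset)$, $I\subseteq V_n$, span the same space as the $X_{n,I}$. We have
\[
X_{n,I}=h^{(\ell-n)/2}\,Z\,\bd\ff^{a_1-1}\cdots\bd\ff^{a_k-1},
\]
where $Z$ has degree $i_0-1$ and is of the form $\ff^j$ or $\bc\ff^j$. Lemmas \ref{rules}(i) and \ref{fvalues} give
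\begin{equation}\label{rowvalue}
\cP(X_{n,I})=\omega_{n,I}.
\end{equation}
By \eqref{test}, the other side takes the same value on $X_{n,I}$.
\end{proof}

For example, omitting $(u,v)$, we obtain for $\ell=5$
\begin{align*}
P_{u,v}={}&(1-4q+5q^2)\,b_{5,\emptyset}+(q-2q^2)(b_{5,\{3\}}+b_{3,\emptyset})\\
&+q^2\,(b_{5,\{1,3\}}-2b_{5,\{1\}}+b_{3,\{1\}}+b_{1,\emptyset}).
\end{align*}
For the interval $[1234,4231]$ in $S_4$ these seven numbers are $1,3,2,6,2,2,1$, in the order displayed \cite[\S2.1]{BB}. The formula gives $1+q$.

The formula of \cite{BB} involves only the monomials not covered by \eqref{vanish}. Theorem \ref{main} shows that their coefficients can be traded for equally many path counts, with no growth in the number of terms.

\begin{rem}\label{compare}
For paths of length $n$, the summands in \cite[Theorem 5.1]{BC} are indexed by the sets $\{s_1<\dots<s_t\}\subseteq\{2,\dots,n-1\}$ without consecutive elements. A summand is nonzero exactly when there is a \emph{slalom}. This is a lattice path that avoids the points $(s_i+1,0)$, crosses height $-\frac12$ once between $s_{i-1}+1$ and $s_i$ (where $s_0=0$), and stays above a prescribed level afterwards.

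There is no slalom if some $s_{i-1}$ is odd and $s_i=s_{i-1}+2$. Otherwise there is one, because both nonzero heights nearest the axis can be reached at time $s_i+1$, by induction on $i$. To reach them, cross upwards at the last moment if $s_i$ is even, and cross at once in either direction if $s_i$ is odd. The surviving sets number $1,1,2,3,5,7,12,17,\dots$ for $n=1,2,\dots$, with recursion $N_n=2N_{n-2}+N_{n-4}$. So that formula has on the order of $(1+\sqrt2)^{\ell/2}$ nonzero terms. For $\ell=21$ it has $9800$, against $2047$ in Theorem \ref{main}.
\end{rem}

\section{Linear relations for Bruhat paths}

To bound the size of a formula from below we need all linear relations among the numbers $b(u,v)_{n,D}$. Let
\[
\cM_m=\{X\in\cU_m:\cQ(X)\text{ is constant}\}.
\]
By Lemma \ref{rules}(ii) this space has codimension $\lfloor m/2\rfloor$.

\begin{thm}\label{lowerspan}
The polynomials $\Psi_{e,v}$, for $v$ of length $m+1$ in arbitrary Coxeter groups, span $\cM_m$. Those coming from universal Coxeter groups already span it.
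\end{thm}

The proof takes the next two subsections.

\subsection{A recursion}
For $h=0$ the following is Reading's recursion for the ordinary $cd$-index \cite[\S6]{Re}. Special cases with $h=1$ are in \cite[\S\S6.2--6.3]{BC}.

\begin{prop}\label{rec}
Let $u<w$ and $s\in S$, with $u<us$ and $w<ws$. Then
\[
\Psi_{u,ws}=\Pyr\Psi_{u,w}+h\Psi_{us,w}-\sum_{x:\,xs<x}\Psi_{u,x}\,\bd\,\Psi_{x,w}.
\]
\end{prop}

\begin{proof}
We use matrices indexed by $[e,ws]$, which is stable under right multiplication by $s$. Let $E_+$ and $E_-$ be the diagonal projections onto the $x$ with $xs>x$ and with $xs<x$, and let $E=E_+-E_-$. Define $N$ by $N_{x,xs}=h$ and $N_{xs,x}=1$ for $x<xs$, all other entries being zero.

Put $H=1+\be\kappa$. By \eqref{Rrec}, if $x<xs$ and $x'<x's$ then $H_{xs,x's}=H_{x,x'}$ and $H_{x,x's}=hH_{xs,x'}+\be H_{x,x'}$. Comparing the four kinds of entries gives $HN-NH=\be(E_+H-HE_-)$. Cancelling $\be$, we get
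\[
\kappa N-N\kappa=E+E_+\be\kappa-\kappa\be E_- .
\]
The matrix $N$ commutes with $\bb$. By \eqref{chain} we have $(1+\Psi\bb)\kappa=\Psi=\kappa(1+\bb\Psi)$ and
\begin{align*}
\Psi N-N\Psi&=(1+\Psi\bb)(\kappa N-N\kappa)(1+\bb\Psi)\\
&=(1+\Psi\bb)E(1+\bb\Psi)+(1+\Psi\bb)E_+\be\Psi-\Psi\be E_-(1+\bb\Psi)\\
&=E+\Psi(\bb E_+-\ba E_-)+(\ba E_+-\bb E_-)\Psi+\Psi(\bb\ba-\bd E_-)\Psi .
\end{align*}
The $(u,w)$ entry of the left side is $\Psi_{u,ws}-h\Psi_{us,w}$. Taking the same entry on the right and using \eqref{coprod} and \eqref{pyr} gives the result.
\end{proof}

In particular,
\begin{equation}\label{newgen}
\Psi_{u,ws}=\Pyr\Psi_{u,w}\qquad\text{if $s$ is new for $w$.}
\end{equation}
Now let $W$ be universal and let $s$ be new for $v\ne e$. The only $x\le sv$ with $xs<x$ is $s$. Left multiplication by $s$ maps $[e,v]$ onto $[s,sv]$ and preserves the $\tR$-polynomials, so $\Psi_{s,sv}=\Psi_{e,v}$ by \eqref{chain}. Hence
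\begin{equation}\label{svs}
\Psi_{e,svs}=\Pyr\Psi_{e,sv}-(\bd-h)\Psi_{e,v}.
\end{equation}

The recursion also recovers the known fact that $Q_{e,v}=1$ in every Coxeter group. Take $u=e$ and apply $\cQ$. By induction and Lemma \ref{rules}(i), only $x=s$ can contribute to the sum, and its term cancels $\cQ(h\Psi_{s,w})$. So $Q_{e,ws}=Q_{e,w}$. Thus $\Psi_{e,v}\in\cM_{\ell(v)-1}$.

\subsection{Lower intervals}
The operators $\Pyr$ and $\bd-h$ are the ones used in \cite[\S6.4]{BC}, following \cite{Re}. By themselves they generate too small a space. The missing elements will come from dihedral words.

\begin{lem}\label{split}
For $m\ge2$, every $X\in\cM_m$ can be written uniquely as $\Pyr A+(\bd-h)B$ with $A\in\cM_{m-1}$ and $B\in\cU_{m-2}$.
\end{lem}

\begin{proof}
All such sums lie in $\cM_m$, by Lemma \ref{rules}. Suppose that one vanishes with $(A,B)\ne(0,0)$. Dividing by a power of $h$ and setting $h=0$ gives $\Pyr A_0+\bd B_0=0$ with $(A_0,B_0)\neq(0,0)$. Then $A_0\ne0$. Let $j$ be the largest number of initial $\bc$'s in a word of $A_0$. No word of $G(A_0)$ or $\bd B_0$ begins with $\bc^{j+1}$, but some word of $\bc A_0$ does. This is a contradiction, so the map $(A,B)\mapsto X$ is injective.

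Sorting monomials by their first letter gives $\dim\cU_m=\dim\cU_{m-1}+\dim\cU_{m-2}+\epsilon$, where $\epsilon$ is $1$ for even $m$ and $0$ for odd $m$. Hence $\dim\cM_m=\dim\cM_{m-1}+\dim\cU_{m-2}$, and the map is onto.
\end{proof}

In the notation of the lemma put $\phi(X)=\cQ(B)$. This is a polynomial of degree at most $m/2-1$.

\begin{lem}\label{nu}
Let $r\ge1$ and $Z\in\cM_r$. There is a polynomial $\nu_Z$ of degree at most $r/2$ such that, for all homogeneous $X$,
\[
\cQ(Z\bd X)=0\qquad\text{and}\qquad\phi(Z\bd X)=\nu_Z\,\cQ(X).
\]
If $r$ is even, then $[q^{r/2}]\nu_Z=[q^{r/2-1}]\phi(Z)$.
\end{lem}

\begin{proof}
The first equation holds because $\mu(Z)=0$. Since $G(\bd)=\bd\bc$, we have
\[
\bc\bd X=\Pyr((\bd-h)X)-(\bd-h)\Pyr X .
\]
So $\nu_\bc=-1$, which settles $r=1$. For $r\ge2$ write $Z=\Pyr A+(\bd-h)B$. Then
\[
Z\bd X=\Pyr(A\bd X)-A\bd\Pyr X+(\bd-h)B\bd X .
\]
By induction and Lemma \ref{rules} we may take $\nu_Z=-\nu_A+\mu(B)q^{r/2}$. Here $\deg\nu_A<r/2$, and $\mu(B)=[q^{r/2-1}]\phi(Z)$ for even $r$.
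\end{proof}

\begin{proof}[Proof of Theorem \ref{lowerspan}]
Let $\cL_m\subseteq\cM_m$ be the span coming from universal groups. We prove $\cL_m=\cM_m$ by induction. The cases $m=0,1$ are clear, so let $m\ge2$. By \eqref{newgen} and \eqref{svs}, the space $\cL_m$ contains $\Pyr\cM_{m-1}+(\bd-h)\cM_{m-2}$, and hence contains the kernel of $\phi$ on $\cM_m$. It remains to find in $\phi(\cL_m)$ a polynomial of each degree $i\le m/2-1$.

Let $x_j$ be the alternating word of length $j$ in two generators $s,s'$ that ends in $s$, and put $F_j=\Psi_{e,x_j}$. For $j\ge1$ and $k\ge0$ let
\[
w=x_j\,s'\,s_1\cdots s_k,
\]
where $s_1,\dots,s_k$ are distinct new generators. The elements $x\le w$ with $xs<x$ are $x_1,\dots,x_j$. By Proposition \ref{rec},
\[
\Psi_{e,ws}=\Pyr\Psi_{e,w}-(\bd-h)\Psi_{s,w}-\sum_{r=2}^jF_r\,\bd\,\Psi_{x_r,w}.
\]
By \eqref{newgen} and Lemma \ref{rules}(iii), $\cQ(\Psi_{x_r,w})=Q_{x_r,x_js'}=1$ for $r\in[j]$. So Lemma \ref{nu} gives
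\[
\phi(\Psi_{e,ws})=\phi_j:=-1-\sum_{r=2}^j\nu_{F_r},
\]
independently of $k$. The case $k=0$ shows that $\phi(F_{j+2})=\phi_j$.

Since $F_r\in\cM_{r-1}$, we have $\deg\phi_{2i+1}\le i$. For $i\ge1$,
\[
[q^i]\phi_{2i+1}=-[q^i]\nu_{F_{2i+1}}=-[q^{i-1}]\phi(F_{2i+1})=-[q^{i-1}]\phi_{2i-1}.
\]
As $\phi_1=-1$, the degree of $\phi_{2i+1}$ is exactly $i$. Taking $j=2i+1$ and $k=m-2-2i$ makes $\ell(ws)=m+1$, and this finishes the proof.
\end{proof}

\subsection{Arbitrary intervals}
We also need the following consequence, which is the spanning statement conjectured in \cite[\S6.5]{BC}.

\begin{cor}\label{span}
The polynomials $\Psi_{u,v}$ with $\ell(u,v)=m+1$, in universal Coxeter groups, span $\cU_m$.
\end{cor}

\begin{proof}
The span contains $\cM_m$. So it suffices to find, for $1\le i\le m/2$, an interval of length $m+1$ with $\deg Q_{u,v}=i$. We have $\bc\bd^i\in\cM_{2i+1}$ and $\cP(\bc\bd^i)=q^i$. By Theorem \ref{lowerspan}, some $v$ of length $2i+2$ in a universal group has $[q^i]P_{e,v}\neq0$. Choose $s$ with $vs<v$. Then $\ell(s,v)=2i+1$ and
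\[
[q^i]Q_{s,v}=\mu(\Psi_{s,v})=[q^i]P_{s,v}=[q^i]P_{e,v}\ne0 .
\]
Multiplying $v$ by $m-2i$ new generators gives the right length and does not change $Q_{s,v}$.
\end{proof}

\section{The number of summands}

Fix $\ell$. A \emph{linear formula} for a class of intervals of length $\ell$ is an identity
\[
P_{u,v}=\sum_{(n,D)\in\Sigma}\theta_{n,D}\;b(u,v)_{n,D}
\]
valid on that class, where $\Sigma$ is a set of types and the $\theta_{n,D}\in\Q[q]$ are nonzero. The coefficients may depend on $\ell$. The \emph{size} of the formula is $|\Sigma|$.

Given a formula, put $g=\sum\theta_{n,D}\beta_{n,D}$. By \eqref{test},
\begin{equation}\label{gtest}
g(X_n(I,J))=\sum_{(n,D)\in\Sigma:\ I\subseteq D,\ J\cap D=\emptyset}\theta_{n,D}.
\end{equation}
For $I\subseteq V_n$, the \emph{row} $(n,I)$ consists of the $(n,D)\in\Sigma$ with $D\cap V_n=I$. The rows partition $\Sigma$, and the coefficients in row $(n,I)$ add up to $g(X_{n,I})$.

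The polynomials $Y_r=q^{(\ell-r)/2}\Lambda_r$, for $r\in V_{\ell+2}$, form a basis of the polynomials of degree less than $\ell/2$. Each $\omega_{n,I}$ is a nonzero multiple of $Y_{i_0}$, where $i_0=\min(I\cup\{n\})$.

\subsection{Arbitrary intervals}

\begin{thm}\label{optimal}
Every linear formula for the intervals of length $\ell$ in universal Coxeter groups has size at least $2^{\lceil\ell/2\rceil}-1$. The only one of this size is that of Theorem \ref{main}.

For $0\le i<\ell/2$, the least number of counts $b(u,v)_{n,D}$ that express $[q^i]P_{u,v}$ linearly for all intervals of length $\ell$ is $2^{i+1}-1$.
\end{thm}

\begin{proof}
By Corollary \ref{span} we have $g=\cP$. So row $(n,I)$ has sum $\omega_{n,I}\ne0$, and no row is empty. This proves the bound.

We have $[q^i]\omega_{n,I}\ne0$ exactly when $i_0\ge\ell-2i$, which holds for $2^{i+1}-1$ pairs $(n,I)$. The same argument, together with Theorem \ref{main}, proves the last assertion.

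Suppose now that every row $(n,I)$ has exactly one member. Its coefficient is then $\omega_{n,I}$. Assume that some $(n,D)\in\Sigma$ has an element $j\in D\setminus V_n$. Put $K=\{j-1,j+1\}\cap V_n$ and $I=(D\cap V_n)\setminus K$. Note that $j+1\in K$. By \eqref{vanish}, $g$ vanishes on $X_n(I\cup\{j\},V_n\setminus(I\cup K))$. So, by \eqref{gtest}, some nonempty subfamily of the polynomials $\omega_{n,I\cup K'}$, $K'\subseteq K$, has sum zero. We show that this is impossible. Let $j+1+2a$ be the least element of $I\cup\{n\}$ above $j$, so $a\ge1$.

Suppose first that $I$ has no element below $j$. For $K'=\emptyset$ and $K'=\{j+1\}$ we get multiples of $Y_{j+1+2a}$ and of $Y_{j+1}$. The other two polynomials, present when $j>1$, are multiples of $Y_{j-1}$ with ratio $-C_{a+1}/C_a\ne-1$. So no subfamily sums to zero.

Otherwise let $j-1-2a'$ be the largest element of $I$ below $j$, so $a'\ge1$. Up to a common nonzero factor the four polynomials are
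\[
C_{a+a'+1},\qquad -C_{a'}C_{a+1},\qquad -C_{a'+1}C_a,\qquad C_{a'}C_a .
\]
The ratios $C_{k+1}/C_k$ increase with $k$, so $C_{a+a'+1}\ge C_{a+1}C_{a'+2}/C_2\ge\frac52C_{a'}C_{a+1}$. The same holds with $a$ and $a'$ exchanged. Thus the first number exceeds the sum of the absolute values of the next two, and the last number is smaller than each of those. Again no subfamily sums to zero.

Hence every member of $\Sigma$ has $D\subseteq V_n$, and the formula is that of Theorem \ref{main}.
\end{proof}

\subsection{Lower intervals}

\begin{thm}\label{optimallower}
For $\ell\ge2$, the least size of a linear formula for the intervals $[e,v]$ of length $\ell$, in all Coxeter groups, is $2^{\lfloor\ell/2\rfloor}-1$.
\end{thm}

\begin{proof}
For even $\ell$, Theorem \ref{main} has this size. For $\ell=2k+1$ we have $[q^k]P_{e,v}=[q^k]Q_{e,v}=0$. So we may delete the term in $q^k$ from every $\omega_{n,I}$. This removes the $2^k$ summands with $i_0=1$ and leaves $2^k-1$.

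Conversely, take any formula. By Theorem \ref{lowerspan}, $\cP-g$ vanishes on $\cM_{\ell-1}$. Hence
\[
g=\cP-\lambda\circ\cQ,\qquad \lambda(1)=0,
\]
for some linear map $\lambda$ from the polynomials of degree less than $\ell/2$ to $\Q[q]$.

\smallskip
\emph{Odd length, $\ell=2k+1$.} We must show that at most $2^k$ rows are empty. All $Y_r$ have degree $k$; let $\hat Y_r$ be the monic multiple of $Y_r$. We have $X_{n,I}^*=X_{n,I^*}$, where $I^*=\{n-1-i:i\in I\}$. Put $r=\min(I\cup\{n\})$ and $r^*=\min(I^*\cup\{n\})$. Row $(n,I)$ has sum
\[
\mu(X_{n,I})\big(\hat Y_r-\lambda(\hat Y_{r^*})\big),\qquad\text{where }\mu(X_{n,I})\ne0 .
\]
So all empty rows with a given $r^*$ have the same $r$.

Let $r=2i+1$ and $r^*=2j+1$. A row with $I\neq\emptyset$ has $n=\max I+1+r^*$, and $I$ is a set of odd numbers with minimum $r$ and maximum at most $\ell-1-r^*$. There are $2^{k-1-i-j}$ such rows if $i+j<k$, and none otherwise. There is one further row, with $I=\emptyset$, if $i=j$. So the number of empty rows with $r^*=2j+1$ is at most $2^{k-1}+1$ for $j=0$, at most $2^{k-1-j}$ for $0<j<k$, and at most $1$ for $j=k$.

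These bounds add up to $2^k+1$. If all were attained, then $\lambda$ would fix $\hat Y_\ell$ and send every other $\hat Y_{r^*}$ to some $\hat Y_r$ with $r<\ell$. Only $\hat Y_\ell$ has a nonzero constant term, so $\lambda$ would preserve constant terms. This contradicts $\lambda(1)=0$.

\smallskip
\emph{Even length.} Now every $n$ is even and $V_n=\{2,4,\dots,n-2\}$. By Lemma \ref{rules}(i), $\cP$ vanishes on $X_n(I,J)$ if $I$ contains an odd number, and $\cQ$ vanishes on it if $I$ contains an even number. So each row $(n,I)$ with $I\ne\emptyset$ has sum $\omega_{n,I}\ne0$. Write the number of types $(n,D)$ in $\Sigma$ as $2^{|V_n|}-1+\varepsilon_n$, where $\varepsilon_n\ge0$. We must show that $\sum_n\varepsilon_n\ge\ell/2$, which is the number of values of $n$.

If $\lambda=0$, no row is empty and we are done. Otherwise let $n_0$ be the least $n$ with $\eta:=\lambda(q^{(\ell-n)/2})\ne0$. Then $n_0<\ell$. Row $(n,\emptyset)$ has sum $Y_n$ for $n<n_0$, and sum $Y_{n_0}-\eta$ for $n=n_0$. So if $n\le n_0$ and $\varepsilon_n=0$, then
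\begin{equation}\tag{A}
n=n_0\qquad\text{and}\qquad\eta=Y_{n_0}.
\end{equation}

Call $n$ \emph{tight} if each row $(n,I)$ with $I\ne\emptyset$ has a single member $(n,D_I)$, and row $(n,\emptyset)$ has no member except possibly $(n,\emptyset)$. If $\varepsilon_n=0$, then $n$ is tight. We claim that a tight $n>n_0$ satisfies
\begin{equation}\tag{B}
n=n_0+2\qquad\text{and}\qquad\eta=(-1)^{n_0/2}C_{n_0/2}\,Y_2 .
\end{equation}

For nonempty $I\subseteq V_n\setminus\{2\}$, the map $g$ vanishes on $X_n(I\cup\{1\},V_n\setminus(I\cup\{2\}))$. Since $\omega_{n,I}$ and $\omega_{n,I\cup\{2\}}$ are linearly independent, \eqref{gtest} shows that neither $D_I$ nor $D_{I\cup\{2\}}$ contains $1$. So only $D_{\{2\}}$ can contain $1$. Hence, whenever $1\in I$, the value $g(X_n(I,J))$ is $0$ or $\theta:=\omega_{n,\{2\}}$.

Put $t=(n-n_0)/2$ and $h'=h^{(\ell-n)/2}$. Lemma \ref{rules} gives $g(h'\bd^t\bc^{n_0-1})=-\eta$. Therefore $1\in D_{\{2\}}$ and $\theta=-\eta$. For $t=1$ this is (B). For $t\ge3$ we use $\mu(\bc^2)=-1$ to get $g(h'\bd\bc^2\bd^{t-2}\bc^{n_0-1})=\eta=-\theta$, which is impossible. For $t=2$ consider
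\[
X=h'\,\ff\,\bd\,\bc\,\ff^{(n_0-2)/2}=X_n\big(\{3\},\{1\}\cup(V_n\setminus\{2,4\})\big).
\]
Since $\mu(\ff)=-2$, we have $g(X)=2\eta=-2\theta$. Only $D_{\{4\}}$ and $D_{\{2,4\}}$ can contribute to $g(X)$ in \eqref{gtest}. Their coefficients are multiples of $Y_4$ and $Y_2$ respectively, and $\theta$ is a multiple of $Y_2$. So $\omega_{n,\{2,4\}}=-2\theta$. This says $C_{j-1}=2C_j$ for $j=(n-2)/2$, which is false. The claim is proved.

The values of $\eta$ in (A) and (B) are different, and both have constant term zero. So $\varepsilon_n=0$ for at most one $n$. If there is no such $n$ we are done. Assume that $\varepsilon_{n^*}=0$. It suffices to find $n_1$ with $\varepsilon_{n_1}\ge2$.

Let $n_1$ be the least $n$ for which $\lambda(q^{(\ell-n)/2})$ has a nonzero constant term, and let $n_1=\ell$ if there is none. Then $n_1>n_0$. By Lemma \ref{rules}(ii), the constant term of $g(X_{n_1}(I,J))$ is nonzero exactly when $I=\emptyset$. So row $(n_1,\emptyset)$ is not empty, and $\varepsilon_{n_1}\geq1$.

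Suppose that $\varepsilon_{n_1}=1$. Then each row $(n_1,I)$ has one member, and only the member $(n_1,D)$ of row $(n_1,\emptyset)$ has a coefficient with nonzero constant term. Applying \eqref{gtest} to $X_{n_1}(\{i\},\emptyset)$ for $i\in D$ shows that $D=\emptyset$. Thus $n_1$ is tight and satisfies (B). Then (A) fails, so $n^*=n_0+2=n_1$. This contradicts $\varepsilon_{n^*}=0$. Hence $\varepsilon_{n_1}\ge2$.
\end{proof}

\subsection{Other path counts}
One may also leave some positions of the word free. A \emph{pattern} is a word in $\ba,\bb,*$. Its count is the number of paths from $u$ to $v$ whose word has the same length and agrees with it outside the stars. The patterns without $\bb$ give the numbers $c(u,v)_E$ of \cite{BC}.

\begin{prop}
A formula for $P_{u,v}$ that is linear in pattern counts and valid for all intervals of length $\ell$ has at least $(3/2)^{\lceil\ell/2\rceil-1}$ summands. If no pattern in it contains $\bb$, it has at least $2^{\lceil\ell/2\rceil}-1$ summands.
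\end{prop}

\begin{proof}
By Corollary \ref{span}, the formula is an identity of linear maps on $\cU_{\ell-1}$. Fix $n$, and form $X$ like $X_{n,I}$, but fill each pair of positions $i,i+1$, $i\in V_n$, with any of $\bd$, $\ff$, $\ff-\bd$. Then $X=\pm\sum(-1)^{|I|}X_{n,I}$, summed over a nonempty family of sets $I$. By \eqref{lattice}, each $(-1)^{|I|}\Theta_{n,I}(-q)$ has nonnegative coefficients, so $\cP(X)\ne0$.

The linear form given by a pattern factors over these pairs of positions. On a pair it vanishes on $\bd$ if the pattern reads $\ba\ba$ or $\bb\bb$, on $\ff$ if it reads $\ba\bb$ or $\bb\ba$, and on $\ff-\bd$ otherwise. So it is nonzero on at most $2^{|V_n|}$ of the $3^{|V_n|}$ polynomials $X$. Taking $n=\ell$ gives the first bound. A pattern without $\bb$ is nonzero on at most one of the $2^{|V_n|}$ polynomials built from $\bd$ and $\ff-\bd$. Summing over $n$ gives the second bound.
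\end{proof}

We do not know the exact growth rate when arbitrary patterns are allowed. All the lower bounds in this section concern linear formulas that hold in every universal Coxeter group; they make no claim about nonlinear formulas or about formulas restricted to finite groups.

\end{document}
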